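\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\tf}{\mathfrak t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\hkq}{{/\mkern-3mu/\mkern-3mu/}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{HyperK\"ahler manifolds with a prescribed reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
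\maketitle

\begin{abstract}
We show that a complete hyperK\"ahler manifold with a tri-Hamiltonian
torus action can be recovered from one of its hyperK\"ahler quotients.
If this quotient is non-collapsed and the orbits over it do not
shrink, then the quotient and its principal bundle with connection
determine the manifold, up to coverings and one polyharmonic function.
The torus may have any rank, and nothing is assumed about the
curvature, topology or asymptotics of the manifold. For a class of
linear quotients that includes many quiver varieties we find the
function explicitly. The classification of hypertoric manifolds is the
case where the quotient is a point. We also show that a parabolic
quotient forces a splitting, and that complete eight-manifolds with a
circle action and an ALE quotient are classified by minuscule weights
and Gibbons--Hawking potentials.
\end{abstract}

\section{Introduction}

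Reduction at one value of a moment map normally forgets almost
everything. In symplectic geometry the reduced space, with the
principal bundle over it, describes a neighbourhood of the level set,
but one is free to cut or blow up the manifold elsewhere. The
classification of toric manifolds, whose reduced spaces are points,
needs substantial new invariants as soon as the reduced spaces are
surfaces~\cite{KT}.

In hyperK\"ahler geometry the case of point quotients is understood.
Complete hypertoric manifolds were classified by Bielawski~\cite{Bi1}
for finite topological type, by Swann~\cite{Sw} in dimension four, and
by Dancer and Swann~\cite{DS} in general. Each is described by a
matrix-valued potential, which is a constant plus a sum of poles along
affine subspaces. We know of no such classification for smaller tori,
whose quotients have positive dimension. Locally one quotient supplies
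only part of the Cauchy data for the metric, so there is much more
freedom.

In this paper we show that completeness removes the extra freedom.
Once one quotient and its bundle with connection are given, all that
remains is a polyharmonic function of the moment map, just as in the
hypertoric case (Theorem~\ref{thm:main}). The hypotheses concern only
that one level. If the quotient is parabolic, then the universal cover
splits (Theorem~\ref{thm:parabolic}). If it is a suitable quotient of
flat space, then the function is a hypertoric potential and we obtain
a global classification, infinite topological type included
(Theorem~\ref{thm:linear}). In dimension eight this leads to an
explicit list, with exceptional families of types $E_6$ and $E_7$ and
only products for $E_8$ (Theorem~\ref{thm:ALE}). Unlike the Torelli
theorems of \cite{Kr2,Ko}, these results do not prescribe the behaviour
at infinity of the manifold being classified.

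Two limitations should be noted. We do not know whether the hypotheses
on the level in Theorem~\ref{thm:main} can be dropped, and we determine
the global form of the function only for linear quotients.

\section{Tori and their reductions}

\subsection{Abelian actions}
\label{sec:abelian}

Let $T=(\R/2\pi\Z)^k$, and give $\tf=\R^k$ its standard inner product.
Throughout, $M$ is a connected hyperK\"ahler manifold of dimension
$4n+4k$ with K\"ahler forms $\omega_a=g(I_a\cdot,\cdot)$, $a=1,2,3$,
and an effective tri-Hamiltonian action of~$T$. The moment map
$\mu\colon M\to\tf^*\otimes\R^3$ satisfies
$d\inp{\mu_a}\eta=X_\eta\hook\omega_a$ for $\eta\in\tf$. An
\emph{isomorphism} is an equivariant tri-holomorphic isometry that
preserves moment maps.

The points with finite stabiliser form an open set $M^\circ$, whose
complement is a locally finite union of submanifolds of codimension at
least four. On $M^\circ$ the matrix $g(X_i,X_j)$ is invertible. Its
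inverse $V$ is the \emph{potential}, a positive definite form
on~$\tf^*$. Let $\cD$ be the orthogonal complement of the quaternionic
span of the $X_\eta$, and let $\theta$ be the $\tf$-valued one-form
given by orthogonal projection to the orbits. Then
\begin{equation}
  \label{eq:omega}
  \omega_1=\bar\omega_1+\sum_i\theta^i\wedge d\mu_{1i}
  +\sum_{i,j}V^{ij}\,d\mu_{2i}\wedge d\mu_{3j},
\end{equation}
and cyclically, where $\bar\omega_a$ is the part of $\omega_a$
on~$\cD$. For $\alpha\in\tf^*$ the vector field
$Y_a^\alpha=I_aX_{V\alpha}$ is the horizontal lift of the constant
field $\alpha\otimes e_a$, and $|Y_a^\alpha|^2=V(\alpha,\alpha)$.

By a \emph{level} we mean a connected component $P$ of a fibre of
$\mu$ on which $T$ acts freely. The quotient $N=P/T$ is hyperK\"ahler
of dimension $4n$ \cite{HKLR}, and is complete if $M$ is. The form
$\theta$ is a connection on $P\to N$, whose curvature $F$ has type
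$(1,1)$ for each $I_a$ \cite{GN}. We call $(N,P,\theta)$ the
\emph{data} of the level.

When $n=0$ the manifold is hypertoric. Its potential is then a function
of $\xi=\mu(x)$ and is \emph{polyharmonic}, that is, harmonic on each
affine subspace $\xi+\alpha\otimes\R^3$ \cite{HKLR,PP}. A \emph{flat}
is a subspace $\Pi=\{\xi:\inp\xi u=\lambda\}$ with $u\in\Z^k$ primitive
and $\lambda\in\R^3$. Consider sums over distinct flats
\begin{equation}
  \label{eq:hypertoric}
  h=h_0+\sum_\Pi h_\Pi,\qquad
  h_\Pi(\xi)=\frac{u\otimes u}{2\,|\inp\xi u-\lambda|},
\end{equation}
with $h_0$ constant. Suppose that $h_0>0$, that the series converges at
some point, and that the vectors $u$ of the flats through any one point
are part of a basis of~$\Z^k$. Then $h$ is the potential of a complete
hypertoric manifold \cite{Bi1,BD,DS}. We shall use only this existence
half of the hypertoric classification.

Given a hypertoric manifold $H$ one can form the \emph{modification}
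$(M\times H)\hkq T$ \cite{DS0,DS}; this is also an instance of the
twistor deformations of~\cite{Bi2}. Where $T$ acts freely on $H$ it
leaves the data of the levels unchanged and adds the potential of $H$
to~$V$. For $H=T\times\R^{3k}$, with constant potential $\Lambda>0$, we
get the \emph{Taub-NUT deformation}. This is a hyperK\"ahler structure
on $M$ itself with the same $\mu$, $\theta$ and $\bar\omega_a$, and
with potential $V+\Lambda$. It is complete if $M$ is, and by
\eqref{eq:omega} it determines the original structure.

\subsection{Changing the level}

The next formulae are a pointwise version of the theorem of Duistermaat
and Heckman~\cite{DH}. We use the complex structure $I_1$ and put
$d^cf=-df\circ I_1$, so the trace of $dd^cf$ is~$\Delta f$. Let $P$ be
a level over~$0$. For $\xi\in\tf^*$ let $\Phi_\xi$ be the time-one flow
of $Y_1^\xi$, and wherever this is defined on $P$ set
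\[
  \Psi_\xi=\int_0^1(1-t)\,V(\xi,\xi)\circ\Phi_{t\xi}\,dt .
\]
This is a function on an open subset of~$N$.

\begin{lemma}
  \label{lem:flow}
  The Hessian of $\Psi_\xi$ in $\xi$ is $V\circ\Phi_\xi$. The map of
  quotients induced by $\Phi_\xi$ is holomorphic and preserves
  $\omega_2+i\omega_3$, and
  \begin{equation}
    \label{eq:flow}
    \Phi_\xi^*\theta=\theta+d^c(\partial_\xi\Psi_\xi),\qquad
    \Phi_\xi^*\omega_1=\omega_1-\inp\xi F-dd^c\Psi_\xi .
  \end{equation}
  On the quotient of any level we have, for $\alpha\in\tf^*$,
  \begin{equation}
    \label{eq:super}
    \Delta V(\alpha,\alpha)=-|\inp\alpha F|^2 .
  \end{equation}
\end{lemma}

\begin{proof}
  The fields $I_1X_\eta$ commute. On each of their orbits $\mu_1$ is a
  local coordinate, with coordinate fields $Y_1^\alpha$. Write
  $\Phi_\xi(z)=\exp(I_1X_s)z$ with $s=s(\xi,z)\in\tf$. Then
  $\partial s/\partial\xi=V$. This is symmetric, so $s$ is a gradient,
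  and integrating gives $s=\partial_\xi\Psi_\xi$. The flow preserves
  $\mu_2$ and $\mu_3$, and $Y_1^\xi\hook(\omega_2+i\omega_3)$ is a
  combination of their differentials. Hence $\omega_2+i\omega_3$ is
  preserved on the levels.

  For fixed $s$ the map $\exp(I_1X_s)$ is holomorphic. It therefore
  sends $v\in\cD$ to a vector $v'+X_{\tau(I_1v)}+I_1X_{\tau(v)}$, where
  $v'\in\cD$ depends complex linearly on~$v$. We get $(\Phi_\xi)_*v$ by
  adding $I_1X_{ds(v)}$, and the result is tangent to a level. So
  $\tau=-ds$, which proves the first formula in~\eqref{eq:flow}. The
  second follows by integration, since
  $Y_1^\xi\hook\omega_1=-\inp\xi\theta$.

  The volume form of a quotient is determined by $\omega_2+i\omega_3$,
  so $(\Phi_{t\alpha}^*\omega_1)^{2n}$ is independent of~$t$. The terms
  of order $t$ say that $F$ is primitive, and those of order $t^2$ then
  give~\eqref{eq:super}.
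\end{proof}

We also need the curvature of the horizontal distribution. Evaluating
$d\omega_1=0$ on $Y_2^\alpha$, $Y_3^\beta$ and a section $v$ of $\cD$
gives
\begin{equation}
  \label{eq:bracket}
  \omega_1([Y_2^\alpha,Y_3^\beta],v)=v\cdot V(\alpha,\beta),
\end{equation}
and cyclically. Thus, modulo the orbit directions, this bracket is the
Hamiltonian vector field of $V(\alpha,\beta)$ on each quotient.

\subsection{Liouville theorems}

We use the following standard facts about balls $B=B(y,r)$ in a
complete connected space of non-negative Ricci curvature, with $C$
depending only on the dimension.
\begin{enumerate}[(R1)]
\item The Bishop--Gromov inequality and the scale-invariant Poincar\'e
  inequality hold.
\item A harmonic function $f$ has $|\nabla f|(y)\leqslant
  Cr^{-1}\sup_B|f|$, and is constant if it is bounded below \cite{CY}.
\item A superharmonic function $v\geqslant0$ has
  $\fint_Bv\leqslant C\inf_Bv$ and
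  $r^2\fint_B(-\Delta v)\leqslant C\inf_Bv$.
\end{enumerate}
The first estimate in (R3) comes from the heat kernel bounds
of~\cite{LY}, and the second follows by integrating against the cut-off
functions of~\cite{CC}. All three also hold on orbifolds, since these
are $\mathrm{RCD}$ spaces \cite{GKMS}; see \cite{Ji,JLZ,MN}.

Liouville theorems for the Monge--Amp\`ere equation are proved in
\cite{He,LLZ,Wa} for uniformly equivalent metrics or for slow volume
growth. We have neither, so we prove the version that we need.

\begin{lemma}
  \label{lem:liouville}
  Let $\omega$ and $\omega'=\omega+dd^cw$ be complete Ricci-flat
  K\"ahler metrics on a connected complex manifold, with the same
  volume form. If $w$ is bounded, then it is constant.
\end{lemma}

\begin{proof}
  Let $m$ be the complex dimension. Equality of the volume forms gives
  $m+\Delta w=\tr_\omega\omega'\geqslant m$. So $w$ is subharmonic for
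  $\omega$, and in the same way superharmonic for~$\omega'$. Let $B_R$
  and $B_R'$ be the balls for the two metrics about a fixed point, and
  let $d'$ be the $\omega'$-distance from that point.

  Applying (R3) to $\sup w-w$, we see that
  $\fint_{B_R}\tr_\omega\omega'$ is bounded for $R\geqslant1$. As
  $|\nabla d'|_\omega^2\leqslant\tr_\omega\omega'$, the Poincar\'e
  inequality on dyadic balls gives $\fint_{B_R}d'\leqslant CR$. Hence
  there is an $A$ such that at least half of the volume of $B_R$ lies
  in $B'_{AR}$. By symmetry we may assume that at least half of $B'_R$
  lies in~$B_{AR}$. Then $\vol B'_{AR}\leqslant2\vol B_{A^2R}\leqslant
  C\vol B_R$, so $E=B_R\cap B'_{AR}$ occupies a definite fraction of
  both balls. Averaging over $E$ and using (R3) for each metric,
  \[
    \sup w-\inf w\leqslant C\inf_{B_R}(\sup w-w)
    +C\inf_{B'_{AR}}(w-\inf w).
  \]
  The right-hand side tends to zero as $R\to\infty$.
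\end{proof}

\section{Reconstruction from one level}

Say that $N$ is \emph{non-collapsed} if its unit balls all have volume
at least some $\kappa>0$. A \emph{tube} over an open ball
$B\subset\tf^*\otimes\R^3$ is a hyperK\"ahler $T$-manifold $U$ with
moment map $\mu\colon U\to B$, such that the action is free, the fibres
are connected, $V$ is bounded, and $\mu^{-1}(K)$ is complete for each
compact $K\subset B$. In a tube every smooth path in $B$ has horizontal
lifts. We define the \emph{potential at infinity} $h$ of a tube by
\[
  h(\xi)(\alpha,\alpha)=\inf_{\mu^{-1}(\xi)}V(\alpha,\alpha).
\]
By \eqref{eq:super} and (R3) this is also the limit of the averages of
$V(\alpha,\alpha)$ over large balls in the quotient, so it is quadratic
in~$\alpha$.

\begin{theorem}
  \label{thm:main}
  Let $M$ and $M'$ be complete, and let $P$ and $P'$ be levels over $0$
  with isomorphic data. Suppose that $N=P/T$ is non-collapsed and that
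  $V$ is bounded on~$P$. Then:
  \begin{enumerate}[\upshape(a)]
  \item $P$ and $P'$ have neighbourhoods $U$ and $U'$ that are tubes
    over a ball~$B$, and the difference $h'-h$ of their potentials at
    infinity is polyharmonic;
  \item the given isomorphism extends to an equivariant diffeomorphism
    $f\colon U\to U'$ with $\mu'\circ f=\mu$ and
    \[
      f^*\bar\omega_a'=\bar\omega_a,\qquad
      f^*V'=V+\mu^*(h'-h),\qquad f^*\theta'=\theta+\mu^*A,
    \]
    for a $\tf$-valued one-form $A$ on $B$ with $dA$ determined by
    $h'-h$;
  \item if $h=h'$ near $0$ and $M$ and $M'$ are simply connected, then
    the given isomorphism extends to an isomorphism $M\to M'$.
  \end{enumerate}
\end{theorem}

When $h'-h$ is positive definite, part (b) says that $U'$ is the
modification of $U$ by the hypertoric structure on $T\times B$ with
this potential. Since modifications do not change the data, the freedom
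left in the theorem cannot be removed. The proof has two parts. We
first find the tubes and then compare them.

\subsection{Existence of tubes}

We have no bound on the curvature of $M$, and a priori there could be
fixed points arbitrarily close to~$P$. We exclude this by a volume
estimate.

\begin{proposition}
  \label{prop:tube}
  Let $M$ be complete and let $P$ be a level over~$\xi_0$. Suppose that
  unit balls in $P/T$ have volume at least $\kappa$, and that
  $V\leqslant\Lambda$ on $P$, where $\Lambda\geqslant1$. There is a
  $\delta=\delta(n,k,\kappa)>0$ such that the component of
  $\mu^{-1}(B(\xi_0,\delta/\Lambda))$ containing $P$ is a tube.
\end{proposition}

\begin{proof}
  Make a Taub-NUT deformation by $\Lambda$ and multiply the metric
  by~$\Lambda$. This multiplies $\mu$ by $\Lambda$ and replaces $V$ by
  $1+V/\Lambda$. By (R1) the volume bound is preserved. So we may
  assume that $V\geqslant1$ on $M$, that is
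  $|X_\eta|\leqslant|\eta|$, and that $V\leqslant2$ on~$P$. We must
  find a tube of radius~$\delta$. Constants below depend only on $n$,
  $k$ and~$\kappa$.

  Fix $z_0\in P$ and $0<r\leqslant1$. By Sard's theorem there are
  points $z$ arbitrarily close to $z_0$ such that, for every $j$, the
  moment map of the first $j$ circles of $T$ has a regular value
  at~$z$. Let $M_j$ be the component through $z$ of the corresponding
  quotient. It is a complete hyperK\"ahler orbifold, and $M_0=M$. Let
  $\cT_j\subset M_j$ be the $r$-neighbourhood of the $T$-orbit of~$z$.
  Then $\cT_k$ is a ball, and for $z$ close enough to $z_0$ we have
  $\vol\cT_k\geqslant cr^{4n}$. We claim that
  \begin{equation}
    \label{eq:volume}
    \vol\cT_{j+1}\leqslant Cr^{-3}\vol\cT_j .
  \end{equation}

  Let $X$ generate the next circle on $M_j$, and let
  $m\colon M_j\to\R^3$ be its moment map, normalised by $m(z)=0$. The
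  components of $m$ are harmonic and their gradients $I_aX$ are
  orthogonal and of equal length. So $m$ is a harmonic morphism, as
  noted in~\cite{BLP}, and
  $\Delta(\psi\circ m)=|X|^2(\Delta\psi)\circ m$. The volume element of
  $M_j$ is $|X|^{-2}$ times the product of those of $\R^3$, the circle
  and the quotient. It follows that $v=1/|m|$ is superharmonic with
  $-\Delta v=4\pi\sigma$, where $\sigma$ is the measure on $m^{-1}(0)$
  given by the volume of the quotient times Haar measure of
  mass~$2\pi$.

  Let $\{y_i\}$ be a maximal $r$-separated subset of the $T$-orbit of
  $z$ in~$M_j$. We have $|X|\geqslant1/2$ on this orbit, so (R2) gives
  $\sup_{B(y_i,2r)}|m|\geqslant cr$. By (R3) and (R1),
  \[
    \sigma(B(y_i,2r))\leqslant Cr^{-2}\vol B(y_i,2r)\inf_{B(y_i,2r)}v
    \leqslant Cr^{-3}\vol B(y_i,r/2).
  \]
  The balls $B(y_i,2r)$ cover $\cT_j$, which contains the preimage of
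  $\cT_{j+1}$ in $m^{-1}(0)$. The balls $B(y_i,r/2)$ are disjoint and
  lie in~$\cT_j$. Summing over $i$ proves~\eqref{eq:volume}.

  We deduce that $\vol\cT_0\geqslant cr^{4n+3k}$. A ball of radius $2r$
  in $M$ has volume at most $Cr^{4n+4k}$. So the orbit $Tz$ contains at
  least $cr^{-k}$ points that are $r$-separated in~$M$.

  Now suppose $d(x,z_0)<r/4$. We may take $d(x,z)<r/4$, and then $Tx$
  contains $cr^{-k}$ points that are $(r/2)$-separated. Let
  $\eta\in\tf$ be a unit vector and put $\varepsilon=|X_\eta(x)|$. The
  orbit map $\tf\to Tx$ is $1$-Lipschitz, and is
  $\varepsilon$-Lipschitz in the direction~$\eta$. Hence $Tx$ is
  covered by $Cr^{1-k}\max(1,\varepsilon/r)$ sets of diameter less
  than~$r/2$. Comparing the two counts gives
  $\max(r,\varepsilon)\geqslant c_1$ for some $c_1\in(0,1)$ independent
  of~$r$. Taking $r=c_1/2$, we conclude that $V\leqslant c_1^{-2}$ on
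  the $(c_1/8)$-neighbourhood of~$P$.

  Put $\delta=c_1^2/8$ and $B=B(\xi_0,\delta)$. The radii of $B$ lift
  horizontally from every point of $P$, since the lifts are too short
  to leave this neighbourhood. This gives an equivariant open embedding
  $B\times P\to M$. Its image is closed in $\mu^{-1}(B)$, because the
  lifts have bounded length and $M$ is complete. So the image is a
  component of $\mu^{-1}(B)$ and is a tube.
\end{proof}

\subsection{Comparison of tubes}

\begin{proposition}
  \label{prop:compare}
  Let $U$ and $U'$ be tubes over a ball $B$ centred at $0$, and let
  $\iota$ be an isomorphism of their data over~$0$. Then $\phi=h'-h$ is
  polyharmonic, and $\iota$ extends to a map $f$ as in
  Theorem~\ref{thm:main}(b). In particular, $f$ is an isomorphism of
  data over each point of $B$ and preserves horizontal lifts
  modulo~$T$. If $\phi=0$, then $\iota$ extends to a unique isomorphism
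  $U\to U'$.
\end{proposition}

\begin{proof}
  Identify the levels over $0$ by $\iota$, and take $\xi\in\tf^*$ with
  $\xi\otimes e_1\in B$. By Lemma~\ref{lem:flow}, the forms
  $\Phi_\xi^*\omega_1$ and $\Phi_\xi'^*\omega_1'$ are complete
  Ricci-flat K\"ahler metrics on $(N,I_1)$ with the same volume form.
  They differ by $dd^c(\Psi_\xi-\Psi'_\xi)$, and this function is
  bounded because $V$ and $V'$ are. By Lemma~\ref{lem:liouville} it
  depends only on~$\xi$, and hence so do its $\xi$-derivatives.
  Equation~\eqref{eq:flow} now shows that
  $\Phi'_\xi\circ\Phi_\xi^{-1}$ is an isomorphism of data, under which
  $V'-V$ is constant.

  Repeat this from the new levels in the $e_2$-directions, and then in
  the $e_3$-directions. We obtain an equivariant diffeomorphism $f$
  over $B$ that is an isomorphism of data on every level, with
  $f^*V'-V$ constant on every level. Taking infima shows that this
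  constant is~$\phi$. From now on we identify $U'$ with $U$ by~$f$.

  Consider the vector fields $Z_a^\alpha=Y_a'^\alpha-Y_a^\alpha$
  on~$U/T$. By construction $Z_3=0$ everywhere, $Z_2=0$ over $\xi_3=0$,
  and $Z_1=0$ over $\xi_2=\xi_3=0$. By \eqref{eq:bracket} the brackets
  $[Y_a,Y_b]$ and $[Y'_a,Y'_b]$ agree on $U/T$ for $a\ne b$. Thus
  $[Y_3,Z_2]=0$, which forces $Z_2=0$. Then $[Y_2,Z_1]=[Y_3,Z_1]=0$,
  which forces $Z_1=0$. So the horizontal distributions agree on $U/T$,
  and $\bar\omega_a'=\bar\omega_a$.

  The form $\theta'-\theta$ vanishes on levels, so it is a combination
  of the $d\mu_{ai}$ with invariant coefficients. By \eqref{eq:flow},
  the restriction of $Y_a^\alpha\hook d\theta$ to a level is
  $d^c(V\alpha)$, computed with~$I_a$. This is the same for both
  structures, so the coefficients are constant on levels. Hence
  $\theta'-\theta=\mu^*A$.

  By \eqref{eq:omega} the form
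  $\sum A^l\wedge d\xi_{1l}+\sum\phi^{ij}d\xi_{2i}\wedge d\xi_{3j}$ and
  its cyclic permutations are closed. Writing
  $\partial_a^i=\partial/\partial\xi_{ai}$, this gives
  \[
    dA^l(\partial_2^i,\partial_3^j)=-\partial_1^l\phi^{ij},\qquad
    dA^l(\partial_a^i,\partial_a^j)=0,\qquad
    \partial_a^l\phi^{ij}=\partial_a^i\phi^{lj},
  \]
  with the first equation holding cyclically. So $\phi$ determines
  $dA$, and $d(dA)=0$ becomes
  $\sum_a\partial_a^l\partial_a^m\phi=0$, which says that $\phi$ is
  polyharmonic. If $\phi=0$, then $A=d\chi$ with $\chi(0)=0$, and we
  remove $A$ by composing $f$ with the gauge transformation
  $\exp(-\chi\circ\mu)$. An isomorphism commutes with horizontal lifts,
  so it is determined by~$\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \eqref{eq:super} the function $(V'-V)(\alpha,\alpha)$ is harmonic
  on~$N$. It is bounded below, so it is constant, and $V'$ is bounded
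  on~$P'$. Parts (a) and (b) now follow from
  Propositions~\ref{prop:tube} and~\ref{prop:compare}. For (c), recall
  that Ricci-flat metrics are real analytic, and that a local isometry
  between complete simply connected analytic manifolds extends globally
  \cite[Ch.~VI, \S6]{KN}. The extension is an isomorphism by
  analyticity.
\end{proof}

Taking $M'=M$ shows that a quotient has no accidental symmetries.

\begin{corollary}
  Let $M$ be complete and simply connected, and let $P$ be as in
  Theorem~\ref{thm:main}. Every tri-holomorphic isometry of $N$ that
  lifts to $(P,\theta)$ is induced by an automorphism of~$M$. \qed
\end{corollary}

\subsection{Parabolic quotients}

A complete manifold is \emph{parabolic} if its positive superharmonic
functions are constant. This holds if it is compact or has at most
quadratic volume growth \cite{CY}. For such quotients no further
hypothesis is needed.

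\begin{theorem}
  \label{thm:parabolic}
  Let $M$ be complete, with a level whose quotient $N$ is parabolic.
  Then the universal cover of $M$ is the product of that of $N$ with a
  hyperK\"ahler manifold of dimension $4k$, to which the $X_\eta$ are
  tangent.
\end{theorem}

\begin{proof}
  By \eqref{eq:super}, on any level with parabolic quotient $V$ is
  constant and $F=0$. We show that the nearby levels have quotients
  isometric to~$N$. For this we may make a Taub-NUT deformation, so the
  fields $I_1X_\eta$ are bounded and hence complete. Assume that the
  given level $P$ lies over~$0$, and put
  \[
    K(z,s)=\int_0^1\inp{\mu_1(\exp(I_1X_{ts})z)}s\,dt,\qquad
    \Psi_\xi(z)=\sup_{s\in\tf}\bigl(\inp\xi s-K(z,s)\bigr).
  \]
  The function $K$ is strictly convex in $s$, with gradient~$\mu_1$.
  The supremum is attained precisely on the open set where $\Phi_\xi$
  is defined, and there it agrees with our earlier~$\Psi_\xi$.

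  Let $O\subset N$ be a coordinate ball with K\"ahler
  potential~$\varrho$. As $F=0$, there is a horizontal section of $P$
  over~$O$. Its image is a complex submanifold, so the action gives a
  holomorphic map $O\times T_\C\to M$. The pull-back of $\omega_1$
  equals $dd^c(\varrho+K)$. Indeed, the difference is a closed
  $(1,1)$-form annihilated by the $X_\eta$, so it comes from $O$, and
  it vanishes on $s=0$. By Kiselman's minimum principle~\cite{Ki}, the
  function $\varrho-\Psi_\xi=\inf_s(\varrho+K-\inp\xi s)$ is
  plurisubharmonic or identically~$-\infty$.

  Fix a point of~$N$. For small $\xi$ the function $\Psi_\xi$ is finite
  there, and so is finite almost everywhere on~$N$. The supremum for
  $\xi$ is attained wherever $\Psi$ is finite at the vertices of a
  simplex surrounding~$\xi$. So for small $\xi$ it is attained on an
  open set of full measure. On this set
  $dd^c(\varrho-\Psi_\xi)=\Phi_\xi^*\omega_1$ has the same volume form
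  as~$\omega_1$, so $\Delta(\varrho-\Psi_\xi)\geqslant2n=\Delta\varrho$.
  The left-hand side is a positive measure, so the inequality holds on
  all of~$O$. Thus $\Psi_\xi\geqslant0$ is superharmonic on $N$, and
  hence constant. It follows that $\Phi_\xi$ is defined everywhere and
  maps $N$ isometrically onto the quotient of another level.

  Repeating this for $I_2$ and $I_3$, we get an open set in $M$ on
  which $F=0$ and $V$ is constant along levels. The first condition
  says that $\nabla_vX_\eta$ is orthogonal to $\cD$ for $v\in\cD$. The
  second says the same of
  $\nabla_{X_\zeta}X_\eta=-\frac12\nabla g(X_\zeta,X_\eta)$. Since
  $\nabla X_\eta$ commutes with the $I_a$, the distribution $\cD^\perp$
  is parallel on this open set. Analyticity and the de~Rham theorem
  complete the proof.
\end{proof}

\section{Linear quotients}

\subsection{The models}

Let a compact group $G$ act linearly on a flat hyperK\"ahler vector
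space~$W$, with homogeneous moment map~$\nu$. Let $\mathfrak z$ be the
space of invariant elements of~$\mathfrak g^*$. We make two
assumptions.
\begin{enumerate}[(L1)]
\item Some point $w_*\in\nu^{-1}(0)$ has trivial stabiliser.
\item There is a finite set of rational linear forms on $\mathfrak z$
  with the following property. Call $\zeta\in\mathfrak z\otimes\R^3$
  \emph{generic} if none of them vanishes on it. For generic $\zeta$,
  the group $G$ acts freely on $\nu^{-1}(\zeta)$ with connected
  quotient, and $|X_\eta|\geqslant c|\eta|$ there for all
  $\eta\in\mathfrak g$, with $c>0$ locally uniform in~$\zeta$.
\end{enumerate}

The main examples are quiver varieties. Here $W$ is the space of
representations of a doubled quiver with indivisible dimension
vector~$v$, and $G=\prod\mathrm U(v_i)/\mathrm U(1)$. Condition (L1)
holds when the preprojective algebra has a simple representation of
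dimension~$v$, and then the quotients are connected~\cite{CB}. For (L2)
take the forms $\zeta\cdot v'$ with $0<v'<v$. The eigenvalues of a unit
vector $\eta$ have a gap of definite size. This splits the underlying
vector spaces into two parts, with off-diagonal blocks of $w$ bounded
by $C|X_\eta(w)|$. The trace of $\nu(w)$ on one part is quadratic in
these blocks, so $|\zeta\cdot v'|\leqslant C|X_\eta(w)|^2$. Stabilisers
are connected, so the action is also free.

Fix a generic $\zeta$ and a homomorphism $\rho\colon G\to T$. For a
complete hypertoric manifold $H$ of dimension $4k$, put
\[
  W_H=(W\times H)\hkq G
  =\{(w,y):\nu(w)=\zeta+\rho^*\mu_H(y)\}/G,
\]
where $G$ acts on $H$ through~$\rho^{-1}$. This has a residual action
of $T$, and is a complete manifold if $G$ acts freely on the set shown.
The $\xi$ for which $\zeta+\rho^*\xi$ is generic form the complement
$\cU$ of finitely many flats, which we call \emph{walls}. Over a point
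$\xi\in\cU$ outside the flats of $H$, the level of $W_H$ is
$\nu^{-1}(\zeta+\rho^*\xi)\times_\rho T$ with its natural connection.
We call these the \emph{standard data} over~$\xi$. The potential of
$W_H$ is $V_W+V_H$, where $V_W$ is the inverse of the matrix of inner
products of the generators of $G$, pulled back by~$\rho^*$. By (L2),
$V_W$ is bounded over compact subsets of~$\cU$, and $W_H$ is a tube
over small balls.

Rescaling a neighbourhood of $w_*$ shows that for large $R$ the ball of
radius $cR$ about $Rw_*$ meets $\nu^{-1}(\zeta+\rho^*\xi)$ for all
$\xi$ in any given bounded set, and that $V_W\leqslant CR^{-2}$ there.
We refer to points near the centre of such a ball as \emph{far}. The
horizontal lift of a path of bounded length from a far point moves $w$
by $O(1/R)$. So $V_W$ stays small along it, even if the path ends on a
wall. The same rescaling gives balls in each quotient of radius $cR$
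and volume at least $cR^{4n}$, within distance $CR$ of a fixed point.
By (R1) the standard quotients are therefore non-collapsed, with
$\kappa$ independent of~$\xi$.

\subsection{Classification}

\begin{theorem}
  \label{thm:linear}
  Let $M$ be complete, with a level over $0$ whose data are standard.
  Then there are a constant form $h_0\geqslant0$ and a locally finite
  family of flats, giving a convergent sum $h$ as in
  \eqref{eq:hypertoric}, with the following properties. Let $\cU'$ be
  the complement of these flats in~$\cU$.
  \begin{enumerate}[\upshape(a)]
  \item Each fibre over $\cU'$ is a single level with standard data and
    potential $V_W+h$.
  \item After a Taub-NUT deformation of $M$, the function $h$ is the
    potential of a complete hypertoric manifold~$H$, and $M$ is the
    metric completion of the part of $W_H$ over~$\cU'$.
  \end{enumerate}
  In particular $M$ is determined by $h_0$ and the flats, and its
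  Taub-NUT deformation is isomorphic to $W_H$ whenever the latter is a
  manifold.
\end{theorem}

For $W=0$ and $G$ trivial this is the classification in~\cite{DS}. The
proof takes up the rest of this section. We make the Taub-NUT
deformation at once, so that $V\geqslant1$. On a level with standard
data, \eqref{eq:super} and (R2) show that $h=V-V_W$ is constant.
Looking at far points gives $h\geqslant1$.

\begin{lemma}
  \label{lem:standard}
  Every point of $U=M^\circ\cap\mu^{-1}(\cU)$ lies on a level with
  standard data. The set $\cB$ of these levels is a connected manifold,
  the map $\pi\colon\cB\to\cU$ induced by $\mu$ is a local
  diffeomorphism, and $h$ is polyharmonic on~$\cB$. Each $y\in\cB$ has
  a neighbourhood that maps diffeomorphically onto a ball of radius
  $c/\tr h(y)$ about $\pi(y)$, with $c$ locally uniform on~$\cU$.
\end{lemma}

\begin{proof}
  By Proposition~\ref{prop:tube}, a level $y$ with standard data lies
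  in a tube of radius $c/\tr h(y)$. We compare this with $W_H$ for
  $H=T\times\R^{3k}$ by Proposition~\ref{prop:compare}. It follows that
  all levels in the tube are standard and that $h$ is polyharmonic
  there. So the union of the standard levels is open.

  It is also closed in~$U$. If points $x_j$ of the union converge to
  $x\in U$, then $h(x_j)\leqslant V(x_j)$ is bounded. The tubes about
  the $x_j$ then have a uniform radius. They are components of the
  preimages of balls, so they contain $x$ for large~$j$. Finally $U$ is
  connected, as its complement has codimension at least three. The
  tubes provide charts on~$\cB$, which is Hausdorff because distinct
  levels over one point lie in disjoint tubes over a small ball.
\end{proof}

Choose $\alpha\in\tf^*$ with $\alpha(u)\ne0$ for all non-zero
$u\in\Z^k$. A \emph{slice} is a subspace
$\Sigma=\{\xi+\alpha\otimes p:p\in\R^3\}$, and a \emph{leaf} is a
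component of $\pi^{-1}(\Sigma)$. A slice meets each flat in exactly one
point. Following Bielawski~\cite{Bi1}, we study leaves by means of the
Liouville theorem of Schoen and Yau \cite{SY}, in the form proved
in~\cite[\S1]{LUY}. It states that a conformal map to $S^3$ from a
complete three-manifold of non-negative scalar curvature is injective,
and that the boundary of its image has zero Newtonian capacity.

\begin{lemma}
  \label{lem:leaf}
  Each leaf $L$ maps injectively to its slice~$\Sigma$, with countable
  complement, and on $L$ we have
  \[
    h=h_L+\sum_{q\in\Sigma\setminus L}\frac{a_q}{|p-q|}
  \]
  with constant forms $h_L\geqslant1$ and $a_q\geqslant0$. The points
  $q$ that are not on walls are isolated and have $a_q\ne0$.
\end{lemma}

\begin{proof}
  Let $p_1,\dots,p_l$ be the points where $\Sigma$ meets the walls. The
  function $\tilde h=\tr h+\sum_i|p-p_i|^{-1}$ is harmonic on $L$, so
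  the metric $\tilde h^4|dp|^2$ is scalar-flat. We check that it is
  complete. A path of finite length has
  $\int\tilde h\,|dp|<\infty$, so its projection converges to a point
  $q\in\cU$. If the path did not converge in $L$, then
  Lemma~\ref{lem:standard} would give $\tilde h\geqslant c/|p-q|$ near
  its end, and the integral would diverge.

  So $L$ embeds in $\Sigma$ with closed complement of zero capacity.
  Each $h(\beta,\beta)$ extends to a positive superharmonic function
  on~$\R^3$. It is therefore its infimum plus the Newtonian potential
  of a measure on $\Sigma\setminus L$. Near a point $q$ of this set
  that is not on a wall, Lemma~\ref{lem:standard} gives
  $\tr h\geqslant c/|p-q|$. Hence the measure for $\tr h$ has an atom
  at $q$ of mass at least~$c$, with $c$ locally uniform on~$\cU$. Such
  points are thus isolated, and the lemma follows.
\end{proof}

To each component of the fixed set of a circle in~$T$, with primitive
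generator~$u$, is attached the flat given by the constant value of
$\inp\mu u$ on it. Together with the walls these flats form a countable
family. Call a slice \emph{generic} if it avoids the intersections of
distinct flats in this family, and the images of the fixed sets of
subtori of rank at least two. These sets lie in countably many affine
subspaces of codimension six or more. So the non-generic slices form a
countable union of sets of codimension at least three, and the union of
the generic leaves is connected and dense in~$\cB$.

\begin{lemma}
  \label{lem:pole}
  Let $L$ be a leaf over a generic slice, and suppose $a_q\ne0$. Then
  there is a point $x\in\mu^{-1}(q)$ lying on a codimension-four
  component of the fixed set of a circle, such that near $x$ the set
  $\mu^{-1}(\Sigma\setminus\{q\})$ lies over~$L$. If $\Pi$ is the flat
  of this component, then $a_q/|p-q|=h_\Pi$ on~$\Sigma$.
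\end{lemma}

\begin{proof}
  Suppose first that $q$ is isolated in $\Sigma\setminus L$. Lift a
  short segment ending at $q$ horizontally to $M$, starting from a far
  point. By Proposition~\ref{prop:compare} this corresponds to a lift
  in the model, so $V=V_W+h\leqslant C/|p-q|$ along it. The lift
  therefore has finite length and converges to a point~$x$. Since
  $V\geqslant h$ is unbounded along it, $x\notin M^\circ$. The slice is
  generic, so the identity component of the stabiliser of $x$ is a
  circle~$S$. Let $u$ be its primitive generator and put
  $\lambda=\inp{\mu(x)}u$.

  As $\alpha(u)\ne0$, the set $Q=\mu^{-1}(\Sigma)$ is a submanifold
  near $x$, transverse to~$M^S$. On it we have
  $\inp\mu u-\lambda=\alpha(u)(p-q)$. The subset $\mu^{-1}(q)$ has
  codimension at least three in~$Q$. So its complement near $x$ is
  connected and lies over~$L$. There $\tr V\geqslant c/|p-q|$, which
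  shows that all points of $\mu^{-1}(q)$ near $x$ are fixed by~$S$.

  The quadratic part of $\inp\mu u-\lambda$ at $x$ is the moment map of
  $S$ on the normal space $\HH^d$ of~$M^S$. If $d\geqslant2$, this has
  regular zeros on the unit sphere. The implicit function theorem then
  gives points of $\mu^{-1}(q)$ near $x$ that are not fixed. Hence
  $d=1$, and the weight is $\pm1$ because the action is effective. As
  we approach $M^S$ we thus have
  $|X_u|^2\sim2|\inp\mu u-\lambda|$. Each $g(X_u,X_\eta)$ is an
  $S$-invariant function vanishing on $M^S$, so it is $O(|X_u|^2)$.
  Inverting the matrix gives $V=u\otimes u/|X_u|^2+O(1)$, which
  identifies~$a_q$.

  In particular $\tr a_q\geqslant1/(2|\alpha|)$ for all $q$ off the
  walls. These points therefore cannot accumulate at a wall. So every
  $q$ is isolated, and the argument applies to all of them.
\end{proof}

\begin{lemma}
  \label{lem:global}
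  The function $h$ is the pull-back of a sum \eqref{eq:hypertoric} with
  $h_0\geqslant1$, and $\pi$ maps $\cB$ diffeomorphically onto the
  complement $\cU'$ in $\cU$ of the flats in the sum.
\end{lemma}

\begin{proof}
  Let $\mathcal P$ be the set of flats, other than walls, attached to
  codimension-four components of fixed sets of circles. It does not
  depend on~$\alpha$. We claim that every generic leaf omits the point
  where its slice meets any given $\Pi\in\mathcal P$.

  Consider the set of points on generic leaves for which this holds. It
  is relatively closed, since a path in one leaf can be perturbed to a
  path in any nearby leaf. It is also relatively open. If $L$ omits the
  point, take $x$ as in Lemma~\ref{lem:pole}. For a nearby leaf $L'$,
  with slice $\Sigma'$, the set $\mu^{-1}(\Sigma')$ meets $M^S$ near
  $x$, over the point $q'=\Sigma'\cap\Pi$. The complement of $M^S$ in
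  it is connected near $x$ and lies over~$L'$. There $V$ is unbounded
  and $V_W$ is bounded, so $q'\notin L'$.

  The set is non-empty by the same argument. Indeed, a torus acting
  effectively on the normal space $\HH$ has rank one, so a component
  attached to $\Pi$ has generic stabiliser of dimension one. Its image
  then contains an open subset of $\Pi$ and meets a generic slice. The
  claim now follows from connectedness.

  By Lemmas~\ref{lem:leaf} and~\ref{lem:pole}, for each generic leaf
  there is a set $\mathcal Q$ of walls such that
  \begin{equation}
    \label{eq:remainder}
    h-\sum_{\Pi\in\mathcal P\cup\mathcal Q}h_\Pi
  \end{equation}
  is constant on that leaf. In particular the series converges at a
  point. So the flats are locally finite, and away from them the series
  converges locally uniformly to a polyharmonic function. By density
  $h\geqslant h_\Pi$ on $\cB$ for $\Pi\in\mathcal P$, so $\pi(\cB)$
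  misses these flats.

  There are only finitely many choices for~$\mathcal Q$. One of them
  occurs on a subset of $\cB$ of positive measure, and by analyticity
  \eqref{eq:remainder} is then constant on all leaves. Now
  vary~$\alpha$. One choice of $\mathcal Q$ serves for a set of
  $\alpha$ of positive measure, and such a set spans~$\tf^*$. For this
  choice \eqref{eq:remainder} is a constant $h_0$, and
  $h_0=h_L\geqslant1$.

  Since $h$ is locally bounded on~$\cU'$, the radii in
  Lemma~\ref{lem:standard} are locally bounded below. So
  $\pi\colon\cB\to\cU'$ is a covering. The base is the complement of a
  locally finite family of subspaces of codimension three, so it is
  simply connected and $\pi$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
  For a flat $\Pi$ in the sum, the inequality $V\geqslant h_\Pi$ gives
  $|X_u|^2\leqslant2|\inp\mu u-\lambda|$ on $U$, and so on all of~$M$.
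  Thus $\mu^{-1}(\Pi)$ is fixed by the circle generated by~$u$. As in
  Lemma~\ref{lem:pole}, it consists of components of codimension four
  and normal weight~$\pm1$. In particular $\mu^{-1}(\cU')=U$, and
  Lemma~\ref{lem:global} gives~(a).

  Suppose the flats $\Pi_1,\dots,\Pi_l$ of the sum pass through a
  point~$\xi$. A generic segment ending at $\xi$ lifts from a far point
  to a path of finite length, so there is an $x\in\mu^{-1}(\xi)$. The
  $l$ circles fix $x$, and each acts on $T_xM$ by rotating a single
  quaternionic line with weight~$\pm1$. The circles commute, so these
  lines are equal or orthogonal. Equal lines would give $u_i=\pm u_j$,
  by effectiveness, and hence equal flats. So the product of the
  circles embeds in $T$, and $u_1,\dots,u_l$ are part of a basis
  of~$\Z^k$. By \S\ref{sec:abelian} there is a complete hypertoric
  manifold $H$ with potential~$h$.

  Over small balls in $\cU'$, both $M$ and $W_H$ are tubes with the
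  same data and the same potential at infinity. By
  Proposition~\ref{prop:compare}, the isomorphism over $0$ continues
  uniquely along every path in~$\cU'$. As $\cU'$ is simply connected,
  we obtain an isomorphism over all of~$\cU'$. Finally $M\setminus U$
  has codimension at least three, so $M$ is the metric completion
  of~$U$.
\end{proof}

\section{Four-dimensional quotients}

The first case beyond hypertoric geometry is $n=1$. Suppose that $M$ is
complete and has a level whose quotient $N$ has square-integrable
curvature. By Sun and Zhang~\cite{SZ}, either $N$ has at most quadratic
volume growth, or it is of type ALE or ALF; we include the flat spaces
$\HH$ and $S^1\times\R^3$ in these types. In the first case $M$ splits
locally, by Theorem~\ref{thm:parabolic}.

In the other two cases the hypotheses of Theorem~\ref{thm:main} hold
automatically. The space $N$ is non-collapsed and its curvature is
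$O(r^{-2})$, where $r$ is the distance from a fixed point. By
\eqref{eq:super} and (R3), the average of $|F|^2$ over $B_r$ is
$O(r^{-2})$. The form $F$ is harmonic, so the Bochner formula and the
mean value inequality give $|F|=O(r^{-1})$. The mean value inequality
for \eqref{eq:super}, together with (R3), then bounds~$V$.

For ALE spaces we can say much more. Recall the following from
\cite{Kr1,Kr2,KrN}. Such a space $N$ is simply connected and is a
quiver variety $\nu^{-1}(\zeta)/G$ of affine ADE type. The classes of
square $-2$ in $H_2(N,\Z)$ form the corresponding root system, and the
characters of $G$ are identified with $H^2(N,\Z)$. The singular points
of the quotient at any central value correspond to the irreducible
components of the system of roots whose periods vanish, and have the
same types. At an $A_1$ point with root~$\beta$, the stabiliser is a
circle on which the character of $\gamma\in H^2(N,\Z)$ has degree
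$\pm\gamma(\beta)$. The group $G$ acts freely on
$\nu^{-1}(0)\setminus\{0\}$. Scaling and compactness therefore give
(L1) and (L2), with the roots as the linear forms.

Moreover the data of our level must be standard. The form $F$ is
closed, anti-self-dual and decays. On an ALE end a decaying harmonic
form is $O(r^{-2})$, and closedness excludes the term of this order. So
$F$ is square-integrable, and is then determined by its cohomology
class~\cite{HHM}. The same applies to the standard connection with this
class. Thus Theorem~\ref{thm:linear} covers every complete $M$ with an
ALE quotient, for tori of any rank. For circles the outcome is
especially simple.

\begin{theorem}
  \label{thm:ALE}
  Let $N$ be an ALE space. Complete connected hyperK\"ahler
  eight-manifolds with a tri-Hamiltonian circle action, and a level
  over $0$ whose quotient is identified with~$N$, are classified by
  triples $(\gamma,h_0,Z)\ne(0,0,\varnothing)$, where
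  \begin{enumerate}[\upshape(a)]
  \item $\gamma=[F/2\pi]\in H^2(N,\Z)$ is zero or minuscule, that is,
    $\gamma(\beta)\in\{-1,0,1\}$ for every root~$\beta$;
  \item $h_0\geqslant0$ is a constant;
  \item $Z\subset\R^3\setminus\{0\}$ is a countable set with
    $\sum_{q\in Z}|q|^{-1}<\infty$, which contains none of the points
    $p_\beta=\frac1{2\pi}\int_\beta(\omega_1,\omega_2,\omega_3)$ for
    roots with $\gamma(\beta)=1$.
  \end{enumerate}
  Let $\rho$ be the character of $\gamma$ and put
  $h=h_0+\frac12\sum_{q\in Z}|p-q|^{-1}$. The manifold is $W_H$, where
  $H$ is the four-manifold with potential~$h$, or is $W\hkq\ker\rho$ if
  $h=0$. It has one isolated fixed point for each root with
  $\gamma(\beta)=1$.
\end{theorem}

\begin{proof}
  By \eqref{eq:flow}, the period of a root $\beta$ in the standard
  quotient over $\xi$ is $\int_\beta\omega-2\pi\gamma(\beta)\xi$. Since
  $N$ is smooth, this never vanishes if $\gamma(\beta)=0$.

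  Suppose that (a), (b) and (c) hold. Let $\beta\ne\beta'$ be roots
  whose periods vanish over~$\xi$, with
  $\gamma(\beta)=\gamma(\beta')=1$. Then $\beta+\beta'$ is not a root,
  by~(a), and $\beta-\beta'$ is not a root, by the previous paragraph.
  So $\beta$ and $\beta'$ are orthogonal. All singular points of the
  standard quotients therefore have type~$A_1$, they lie over the
  points~$p_\beta$, and $\rho$ maps their stabilisers isomorphically
  onto~$T$. As $T$ acts freely on $H$ over $p_\beta$, the group $G$
  acts freely in the definition of~$W_H$. Likewise $\ker\rho$ acts
  freely when $h=0$. So we obtain complete manifolds, with the stated
  fixed points. The triple can be recovered from $F$ and the potential
  at infinity.

  Conversely, let $M$ be given and make a Taub-NUT deformation.
  Theorem~\ref{thm:linear} provides $h_0$ and~$Z$, and shows that they
  and $\gamma$ determine~$M$. The space $W_H$ is smooth outside
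  finitely many orbits, and $M$ is the metric completion of its smooth
  part. There are no non-trivial finite stabilisers in $M$, since these
  would occur over an open set of values of $\mu$, and hence
  over~$\cU'$. So each fixed point has weights $(1,0)$ or $(1,1)$. The
  quotient of a fibre of $\mu$ is therefore smooth, except at fixed
  points with weights $(1,1)$, where its tangent cone is
  $\HH/{\pm1}$.

  Now let $\gamma(\beta)=m\ne0$, and let $\xi$ be the point where the
  period of $\beta$ vanishes. A punctured neighbourhood of the
  corresponding singular point of the standard quotient embeds in
  $\mu^{-1}(\xi)/T$, and converges to a singular point there. So the
  singularity has type $A_1$ and comes from an isolated fixed point
  of~$M$. The fibre over $\xi$ is then not pointwise fixed, so
  $\xi\notin Z$. It follows that $W_H$ has an orbifold point with
  tangent cone $\HH^2/\Z_{|m|}$. Since the completion $M$ is smooth,
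  $|m|=1$. This proves (a) and~(c).
\end{proof}

The minuscule weights are well known, and we list them up to the Weyl
group.
\begin{center}
  \begin{tabular}{lll}
    Type of $N$ & Minuscule weights & Isolated fixed points\\ \hline
    $A_l$ & $l$ & $j(l+1-j)$, for $1\leqslant j\leqslant l$\\
    $D_l$ & $3$ & $2l-2$, \ $\binom l2$, \ $\binom l2$\\
    $E_6$ & $2$ & $16$\\
    $E_7$ & $1$ & $27$\\
    $E_8$ & $0$ & none
  \end{tabular}
\end{center}
In type $A$ the group $G$ is a torus and the manifolds are hypertoric,
although only a circle action was assumed. In types $D$, $E_6$ and
$E_7$, infinite sets $Z$ give examples of infinite topological type
that are not products. An ALE space of type $E_8$ is a circle quotient
of a complete hyperK\"ahler manifold only when that manifold is its
product with a hypertoric four-manifold.

\end{document}
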